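\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\agg}{\textsc{Agg}$[k]$}
\newcommand{\fas}{\textsc{Fas}$[k]$}
\title{Rank Aggregation with a Fixed Number of Partial Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kemeny aggregation of \emph{partial lists}, posed by Dwork, Kumar, Naor and Sivakumar in 2001 as a model of meta-search. Each voter ranks a subset of the items and says nothing about the others. The goal is a ranking of all items that reverses as few stated preferences as possible. With arbitrarily many lists this is the general feedback arc set problem. For a fixed number of lists we know of no earlier constant-factor approximation.

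We give a deterministic polynomial time approximation scheme (PTAS) for every fixed number $k$ of partial lists, even when the lists contain ties. Our main theorem is a deterministic PTAS for feedback arc set in any union of $k$ weighted tournaments on overlapping vertex sets. This covers any number of voters with strict preferences, provided that they rank at most $k$ different subsets. The proof carries the sample-and-place method of Giotis and Guruswami from a constant number of cluster sizes to a logarithmic number of scales.

The tournaments must cover all the arcs. If they only cover the vertices, then already for three tournaments there is no PTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

This paper is about merging rankings that cover different items. Search engines index different pages, and committees read different applications. In such settings the absence of an item from a list is not a vote against it. The number of items is large, while the number of sources is often small. We ask how well the lists can be merged in that case.

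The underlying optimization problem is \emph{feedback arc set}. Its input is a set $V$ of $n$ items and nonnegative integer weights $w(u,v)$, with $w(v,v)=0$. A \emph{ranking} is a bijection $\sigma:V\to\{1,\dots,n\}$, and
\[
\cost(\sigma)=\sum_{\sigma(v)<\sigma(u)} w(u,v).
\]
We write $\opt$ for the minimum cost. In the problem \agg\ there are $k$ voters. Voter $i$ gives a subset $V_i\subseteq V$ and a weak order $\prec_i$ on it, that is, an ordered partition of $V_i$ into \emph{buckets} of tied items. The weight $w(u,v)$ is the number of voters $i$ with $u,v\in V_i$ and $u\prec_i v$. Tied pairs and unranked pairs cost nothing.

We also allow a source to be inconsistent. An instance of \fas\ consists of subsets $V_1,\dots,V_k$, positive integers $\omega_1,\dots,\omega_k$, and nonnegative integer weights $w^i$ on the ordered pairs of $V_i$ such that
\[
w^i(u,v)+w^i(v,u)=\omega_i\qquad\text{for all distinct }u,v\in V_i .
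\]
Here $w=\sum_i w^i$, and the numbers are written in binary. Thus $w^i$ is a weighted tournament on $V_i$. It may record a round-robin league, or the votes of a panel of $\omega_i$ people who all rank $V_i$.

In both problems the \emph{type} of an item is $T(v)=\{i: v\in V_i\}$. Items of empty type are irrelevant, so we assume there are none. We also assume $n\ge2$.

Our main result is that both problems have a PTAS for every fixed $k$.

\subsection{Previous and related work}

Dwork, Kumar, Naor and Sivakumar \cite{DKNS} formulated the aggregation of partial lists. They proved NP-hardness for four full lists, and this is now known for three \cite{Pe}. They gave a factor $2$ approximation for full lists and heuristics for partial ones.

For full lists and for tournaments, Ailon, Charikar and Newman \cite{ACN} obtained small constant factors, and Kenyon-Mathieu and Schudy \cite{KMS} found a PTAS. That scheme extends to weights for which all the sums $w(u,v)+w(v,u)$ are within a constant factor of one another, and to ranking constraints of higher arity \cite{KS}. It settles \textsc{Fas}$[1]$, but it needs every pair of items to be compared.

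For lists with ties that contain all the items, Ailon \cite{Ai} gave a factor $3/2$. Mathieu and Mauras \cite{MM} gave a PTAS for top-lists, where the unlisted items are regarded as tied for last place. The weights in these models obey $w(u,v)\le w(u,a)+w(a,v)$. Partial lists violate this inequality, since a voter who compares $u$ with $v$ may not know $a$.

To our knowledge, the best published guarantee for \agg\ and \fas\ with general fixed $k$ is the factor $O(\log n\log\log n)$ that holds for all digraphs \cite{Se,ENSS}. Even a constant factor depending on $k$ appears to have been open.

A union of $k$ tournaments has independence number at most $k$. Misra, Saurabh, Sharma and Zehavi \cite{MSSZ} extended the subexponential parameterized algorithms for tournaments to digraphs of bounded independence number. It is natural to ask whether the PTAS extends to them as well.

\subsection{Our results}

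Section~\ref{sec:hard} answers this last question negatively, already for independence number three. Section~\ref{sec:lists} gives a deterministic PTAS for \agg. Section~\ref{sec:main} proves the main theorem, a deterministic PTAS for \fas. Section~\ref{sec:general} recalls why some restriction on the voters is needed. The exponents in our running times are large, and the schemes are not meant for practical use.

Our starting point is the PTAS of Giotis and Guruswami \cite{GG} for correlation clustering with a fixed number of clusters. They place each vertex according to its agreement with a random sample. They keep the decisions that are reliable at the current size, and recurse on the remaining vertices, so that the sampling error can be charged to the optimum. Their recursion has constant depth, and each level tries polynomially many guesses.

A ranking has structure at logarithmically many scales, so the same plan would take quasi-polynomial time. We show that a \emph{constant number of bits per scale} describes each prefix of a near-optimal ranking. These prefixes then lie in an explicit family of polynomial size, and a shortest path computation finds the best chain in the family. The computation also decides how to interleave items that are never compared.

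Several other ingredients are borrowed. The batch-by-batch analysis of sampling is due to Goldreich, Goldwasser and Ron \cite{GGR}. Single-vertex moves, and the comparison of displacement with inversions \cite{DG}, are central in \cite{KMS}. Ailon, Begleiter and Ezra \cite{ABE} repeatedly improve a ranking using samples whose density falls with the distance in that ranking. Dynamic programming over an enumerated family of cuts is used for exact algorithms in \cite{FP,MSSZ}. Grids that coarsen away from a center are standard in geometric approximation \cite{HM}.

\section{Hardness when the tournaments cover only the vertices}
\label{sec:hard}

\begin{theorem}
Unless $\mathrm{P}=\mathrm{NP}$, unweighted feedback arc set has no PTAS on oriented graphs whose vertex set is partitioned into three tournaments. In particular it has none for independence number at most three.
\end{theorem}

\begin{proof}
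Take a graph on $\{1,\dots,N\}$ with $m$ edges and maximum cut $\mu\ge m/2$. Approximating $\mu$ within some constant factor is NP-hard \cite{Ha}. Put $M=5m^2$.

For each vertex $i$ create two \emph{blocks} $X_i,Y_i$, each a transitive tournament on $M$ vertices. For $i<j$ add all arcs from $X_i\cup Y_i$ to $X_j\cup Y_j$. For each edge $\{i,j\}$ create two vertices $u,u'$. Add all arcs from $X_i\cup X_j$ to $u$ and from $u$ to $Y_i\cup Y_j$. Do the same for $u'$ with the roles of $X$ and $Y$ exchanged. Finally put any tournament on the set $U$ of these $2m$ vertices. The three tournaments are $\bigcup_iX_i$, $\bigcup_iY_i$ and $U$.

Some optimal ranking keeps every block contiguous and in its transitive order. To see this, start from any ranking and move each block to the position of one of its members, chosen uniformly and independently. Members of a block have the same arcs to the outside. Hence the expected cost of the arcs that are not inside a block is unchanged, and the arcs inside blocks become free.

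Suppose no arc between blocks is reversed. Then the only freedom in the order of the blocks is whether $X_i$ or $Y_i$ comes first, for each $i$. These choices define a cut. Consider the vertex $u$ of the edge $\{i,j\}$. Its arcs with $X_i\cup Y_i$ cost $M$ unless it lies between the two blocks. In that case they cost $0$ if $X_i$ comes first and $2M$ otherwise. It can lie between the blocks for at most one of $i,j$. So, in their best positions, $u$ and $u'$ together pay $2M$ if the edge is cut and $3M$ if it is not.

The arcs inside $U$ cost at most $2m^2<M$. Reversing the arcs between two blocks costs $M^2>3mM+2m^2$, which is never optimal. Therefore
\[
3m-\mu\le \opt/M\le 3m-\mu+1 .
\]
A $(1+\eps)$-approximation determines $\mu$ up to an additive $1+4\eps m\le 1+8\eps\mu$, and the theorem follows.
\end{proof}

\section{PTAS for $k$ partial lists with ties}
\label{sec:lists}

\begin{theorem}\label{thm:lists}
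For every $k$ and $0<\eps\le1/2$, there is a deterministic $(1+\eps)$-approximation algorithm for \agg\ with running time $n^{(k/\eps)^{O(k)}}$.
\end{theorem}

Both of our schemes end with the following routine. Fix a ranking $\pi$. A chain $\emptyset=P_0\subsetneq\dots\subsetneq P_b=V$ \emph{generates} the ranking that lists $P_1\setminus P_0,\dots,P_b\setminus P_{b-1}$ in turn, each in the order of $\pi$.

\begin{lemma}\label{lem:dp}
Given a family $\F$ of subsets of $V$, a cheapest ranking generated by a chain in $\F\cup\{\emptyset,V\}$ can be found in time polynomial in $|\F|$ and the input size.
\end{lemma}

\begin{proof}
For $P\subsetneq P'$ draw an arc from $P$ to $P'$. Its length is the cost of ordering $P'\setminus P$ by $\pi$, plus the sum of $w(u,v)$ over $v\in P'\setminus P$ and $u\notin P'$. The length of a path from $\emptyset$ to $V$ is the cost of the ranking it generates.
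\end{proof}

We now describe the family. For $v\in V_i$, let $\ell_i(v)$ be the number of items that voter $i$ strictly prefers to $v$. Let $h_i(v)$ be $\ell_i(v)$ plus the size of the bucket of $v$. The \emph{coordinates} of $v$ are these $2|T(v)|$ numbers.

The \emph{scales} are $s=1,2,4,\dots,2^{\lceil\log_2n\rceil}$. A \emph{cube} $Q$ of scale $s$ is a class of items that have the same type $T$ and the same coordinates after rounding down to multiples of $s$. Write $\ell_i(Q),h_i(Q)$ for the rounded values. Cubes of different scales are regarded as different objects, and they are nested in the usual dyadic way.

Put $L=\lceil10k/\eps\rceil$ and $X=2L+4k+1$. Given a \emph{center} $p\in\{0,\dots,n\}^k$, we call $Q$
\begin{itemize}
\item \emph{early} if $h_i(Q)<p_i-Xs$ for some $i\in T$;
\item \emph{late} if it is not early and $\ell_i(Q)>p_i+Xs$ for some $i\in T$;
\item \emph{close} otherwise.
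\end{itemize}

\noindent\emph{Algorithm} \textbf{AggLists}$(k,\eps)$:

\noindent\underline{Input}: Weak orders on $V_1,\dots,V_k$.\quad\underline{Output}: A ranking of $V$.
\begin{enumerate}
\item Go through all centers $p$ and all labelings of the close cubes by \textsf{in}, \textsf{out} or \textsf{defer}, where \textsf{defer} is not allowed at the smallest scale. For each, add the following set $P$ to $\F$.
\begin{enumerate}
\item Each item $v$ visits the cubes containing it, from the largest scale downward. It stops at the first cube that is early, late, or labeled \textsf{in} or \textsf{out}.
\item Put $v$ in $P$ if that cube is early or labeled \textsf{in}.
\end{enumerate}
\item Return the ranking given by Lemma~\ref{lem:dp}, for an arbitrary $\pi$.
\end{enumerate}

\subsection{Overview}

Items with nearby coordinates are almost interchangeable. An item that pays $c$ in an optimal ranking can therefore be merged with all items of its type within distance about $\eps c/k$, at small relative loss. An item that pays little must be placed at a moment when each of its lists has advanced to roughly its bucket. So at any moment, only a constant number of cubes of each scale are in doubt.

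\subsection{Performance analysis of the algorithm}

Fix an optimal ranking $\sigma$. Let $c(v)$ be the cost in $\sigma$ of the pairs containing $v$, so that $\sum_vc(v)=2\opt$. Define the \emph{clocks} $p_i(t)=|\{a\in V_i:\sigma(a)\le t\}|$, which are nondecreasing in $t$. At most $c(v)$ of the items that voter $i$ compares strictly with $v$ lie on the wrong side of $v$. Hence
\begin{equation}\label{eq:clock}
\ell_i(v)-c(v)\le p_i(\sigma(v))\le h_i(v)+c(v)\qquad(i\in T(v)).
\end{equation}

\begin{lemma}\label{lem:rows}
If $u,v$ lie in one cube of scale $s$, then
\[
\sum_{a\in V}\bigl(|w(u,a)-w(v,a)|+|w(a,u)-w(a,v)|\bigr)\le 2k(s-1)
\]
and $c(v)\le c(u)+2k(s-1)$.
\end{lemma}

\begin{proof}
For each $i\in T(v)$, the sets $\{a:a\prec_iu\}$ and $\{a:a\prec_iv\}$ are nested and differ in $|\ell_i(u)-\ell_i(v)|\le s-1$ items. Likewise $\{a:u\prec_ia\}$ and $\{a:v\prec_ia\}$ differ in $|h_i(u)-h_i(v)|\le s-1$ items. This proves the first claim.

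For the second, move $v$ to just after $u$. By the first claim its pairs now cost at most $c(u)+2k(s-1)$. By optimality the move does not decrease their cost.
\end{proof}

Call a cube of scale $s$ \emph{hot} if $s=1$ or if all its members have $c(v)\ge Ls$. The \emph{group} of $v$ is the hot cube of largest scale that contains it, and $s(v)$ is that scale. The groups partition $V$, and $s(v)-1\le c(v)/L$.

Choose one representative from each group, uniformly and independently. Let $\rho(v)$ be the representative of the group of $v$. Let $\sigma'$ list the groups in the $\sigma$-order of their representatives, with each group ordered by $\pi$.

\begin{lemma}\label{lem:round}
$\E[\cost(\sigma')]\le(1+\eps)\opt$.
\end{lemma}

\begin{proof}
Put $S=\sum_v(s(v)-1)\le2\opt/L$. Take $u$ in a group $G$, and $i\in T(u)$. At most $\max_{v\in G}h_i(v)-h_i(u)\le s(u)-1$ members of $G$ satisfy $u\prec_iv$. So the pairs inside groups cost at most $kS$.

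For $u,v$ in different groups, use
\[
w(u,v)\le w(\rho(u),\rho(v))+|w(u,v)-w(\rho(u),v)|+|w(\rho(u),v)-w(\rho(u),\rho(v))| .
\]
Sum this over the pairs with $\sigma(\rho(v))<\sigma(\rho(u))$. The representatives are uniform and independent, so the first terms have expected sum equal to the cost in $\sigma$ of the pairs in different groups. This is at most $\opt$. The second terms sum to at most $2kS$ by Lemma~\ref{lem:rows}. Averaging over $\rho(u)$ bounds the expected sum of the third terms by $\sum_v\E\sum_u|w(u,v)-w(u,\rho(v))|\le2kS$. The total is at most $\opt+5kS\le(1+\eps)\opt$.
\end{proof}

\begin{lemma}\label{lem:fam1}
For every choice of representatives and every $t$, the set $\{v:\sigma(\rho(v))\le t\}$ is in $\F$.
\end{lemma}

\begin{proof}
Use the center $p=(p_i(t))_i$. Label a close cube \textsf{defer} if it is not hot. If it is a group, label it \textsf{in} or \textsf{out} according to whether its representative has position at most $t$. Label the other close cubes arbitrarily.

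Suppose $v$ stops at a cube $Q$ of scale $s$. No cube of larger scale containing $v$ is hot, so the group of $v$ is contained in $Q$. If $Q$ is close, it is that group, and the label is correct.

Otherwise, note that every $u\in Q$ has $c(u)\le(X-1)s$. At the largest scale this holds because $c(u)\le kn$. At the other scales the parent of $Q$ has a member of cost less than $2Ls$, and Lemma~\ref{lem:rows} applies. Now use (\ref{eq:clock}) for $\rho(v)\in Q$. If $Q$ is early because of coordinate $i$, then $p_i(\sigma(\rho(v)))<p_i(t)$, so $\sigma(\rho(v))<t$. If $Q$ is late because of coordinate $i$, then $p_i(\sigma(\rho(v)))>p_i(t)$, so $\sigma(\rho(v))>t$. In both cases $v$ is classified correctly.
\end{proof}

The sets of Lemma~\ref{lem:fam1} form a chain that generates $\sigma'$. With Lemma~\ref{lem:round}, this proves the approximation guarantee.

For the running time, fix $p$, $s$ and a voter $i$. The buckets of voter $i$ that meet a close cube lie in a consecutive run defined by the two inequalities for coordinate $i$. The value $h_i$ of one bucket is the value $\ell_i$ of the next. So, apart from the first and last bucket of the run, both values lie in $[p_i-Xs,\,p_i+(X+1)s)$. They are also monotone along the run, so they round to at most $4X+6$ different pairs in all. There are thus at most $2^k(4X+6)^k$ close cubes at each of the $O(\log n)$ scales. Hence $|\F|\le n^{(k/\eps)^{O(k)}}$, and Theorem~\ref{thm:lists} follows. \qed

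\section{PTAS for a union of $k$ tournaments}
\label{sec:main}

\begin{theorem}[Main]\label{thm:main}
For every $k$ and $0<\eps\le1/2$, there is a deterministic $(1+\eps)$-approximation algorithm for \fas. Its running time is $n^{2^{(k/\eps)^{O(1)}}}$ times a polynomial in the input size.
\end{theorem}

Grouping voters by the subset that they rank gives the following.

\begin{corollary}
For every fixed $k$, there is a PTAS for Kemeny aggregation of any number of strict partial lists, with arbitrary positive rational voter weights, provided that the lists use at most $k$ distinct subsets of the items.
\end{corollary}

\subsection{Idea behind the algorithm}

A tournament does not supply coordinates, so we take them from a current ranking $\pi$. We find a ranking of cost at most $\opt+\eta\,\cost(\pi)$ and then iterate.

Two steps of Section~\ref{sec:lists} fail. First, a vertex that is expensive in $\pi$ may have to move much farther than the other vertices of its cube. We can recognize such vertices, as the algorithm of \cite{GG} can afford to treat its few badly fitting vertices separately, and we handle each one at a scale at least comparable to its cost.

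Second, vertices of one cube may have quite different arcs. This is where sampling enters. We record the arcs between each vertex and a constant-size sample of the vertices near its cube. If vertices are placed by their best response to the sample, then those with the same record go to the same position. A cube thus splits into constantly many classes, and one label per class is enough.

\subsection{Algorithm for $k$ tournaments}

Fix a ranking $\pi$ of cost $C$ and a parameter $0<\eta\le1$. Put
\[
m=\lceil 11520k^3/\eta\rceil,\qquad q=\lceil900km/\eta\rceil,\qquad H=\lceil1440k^2/\eta\rceil .
\]
In this section $c(v)$ is the cost \emph{in $\pi$} of the pairs containing $v$, so $\sum_vc(v)=2C$. For $v,a\in V_i$ define
\[
r_i(v)=\omega_i\,|\{u\in V_i:\pi(u)\le\pi(v)\}|,\qquad g^i(v,a)=w^i(v,a)-w^i(a,v).
\]
Note that $|g^i(v,a)|\le\omega_i$ and $g^i(v,v)=0$.

\paragraph{Cubes.} For a type $T$ let $\omega_T=\max_{i\in T}\omega_i$. Its \emph{scales} are $s=2^j\omega_T$ for $0\le j\le\lceil\log_2(kn)\rceil$. The \emph{cube} of type $T$, scale $s$ and corner $z\in(s\mathbb{Z})^T$ consists of the vertices $v$ of type $T$ with $z_i\le r_i(v)<z_i+s$ for all $i\in T$. We ignore empty cubes. A cube of the smallest scale contains a single vertex.

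A \emph{center} is a vector $p$ with $p_i\in\{0,\omega_i,\dots,|V_i|\omega_i\}$. A cube is \emph{early} if $z_i<p_i-11ks$ for some $i\in T$. It is \emph{late} if it is not early and $z_i>p_i+11ks$ for some $i\in T$. Otherwise it is \emph{close}.

\paragraph{Seeds.} A \emph{seed} consists of a map $\beta:V\to\{1,\dots,H\}$, which divides the vertices into \emph{batches}, and numbers $\theta_{hj}\in[0,1)$ for $1\le h\le H$ and $1\le j\le q^2$. The map comes from a family of $O(n^2)$ maps in which any two vertices collide with probability at most $1/H$ \cite{CW}.

We will use $\theta_{hj}$ only through the integers $\lfloor\theta_{hj}b\rfloor$ with $1\le b\le n$. These do not change if $\theta_{hj}$ is rounded down to the nearest fraction with denominator at most $n$. So only $n^{O(Hq^2)}$ seeds need to be tried.

\paragraph{Signatures.} For a cube $Q$ and $i\in T$, let
\[
R_i(Q)=\{a\in V_i:|r_i(a)-z_i|\le(9k+m)s\}.
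\]
This set contains $Q$. Since $m\ge9k$ and $\omega_i\le s$, we have $\omega_i|R_i(Q)|\le5ms$. Number its elements from zero in the order of $\pi$.

For $v\in Q$ in batch $h$, let $a_{ij}$ be element number $\lfloor\theta_{hj}|R_i(Q)|\rfloor$. Let $\gamma_{ij}$ be $g^i(v,a_{ij})/\omega_i$, rounded toward zero to a multiple of $1/q$. The \emph{signature} of $v$ in $Q$ consists of $h$, all the numbers $\gamma_{ij}$, and one bit that records whether $c(v)\ge s$. A cube has at most $2H(2q+1)^{kq^2}$ signatures.

\medskip
\noindent\emph{Algorithm} \textbf{Improve}$(\pi,\eta)$:

\noindent\underline{Input}: An instance of \fas\ and a ranking $\pi$.\quad\underline{Output}: A ranking of $V$.
\begin{enumerate}
\item For every seed, do the following.
\begin{enumerate}
\item Go through all centers and all labelings of the pairs (close cube, signature) by \textsf{in}, \textsf{out} or \textsf{defer}, where \textsf{defer} is not allowed at the smallest scale. For each, add a set $P$ to $\F$ by the rule of \textbf{AggLists}. In a close cube, a vertex reads the label of its own signature.
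\item Apply Lemma~\ref{lem:dp} to $\F$ and $\pi$.
\end{enumerate}
\item Return the cheapest ranking found, or $\pi$ if it is cheaper.
\end{enumerate}

\subsection{Performance analysis of the algorithm}

Fix an optimal ranking $\sigma$. For real $t$, define the clocks $p_i(t)=\omega_i|\{a\in V_i:\sigma(a)\le t\}|$. For a ranking $\tau$ let
\[
\inv_\tau(v)=\sum_{i\in T(v)}\omega_i\,|\{a\in V_i:\ \pi\text{ and }\tau\text{ order }a,v\text{ differently}\}|,
\]
and write $\inv=\inv_\sigma$. A pair of $V_i$ on which $\pi$ and $\sigma$ differ contributes $\omega_i$ to the sum of their costs. Also, the sizes of two sets differ by at most the size of their symmetric difference. These two facts give
\begin{equation}\label{eq:inv}
\sum_v\inv(v)\le2(C+\opt)\le4C,\qquad |p_i(\sigma(v))-r_i(v)|\le\inv(v)\quad(i\in T(v)).
\end{equation}

\begin{lemma}\label{lem:lip}
If $u,v$ lie in one cube of scale $s$, then $\inv(v)\le\inv(u)+ks+2c(v)$.
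\end{lemma}

\begin{proof}
Assume $u\ne v$. For a ranking $\tau$, let $c_\tau(v)$ be the cost of the pairs containing $v$. If a pair costs $y$ under $w^i$ in $\pi$, then in $\tau$ it costs $y$ if it keeps its order and $\omega_i-y$ if it does not. Hence $|c_\tau(v)-\inv_\tau(v)|\le c(v)$.

Let $\tau$ arise from $\sigma$ by moving $v$ to just after $u$. Optimality gives $c_\sigma(v)\le c_\tau(v)$, and so $\inv(v)\le\inv_\tau(v)+2c(v)$.

Let $A_i=\{a\in V_i:\sigma(a)\le\sigma(u)\}$ and $B_i(v)=\{a\in V_i:\pi(a)\le\pi(v)\}$. Summing over $i\in T(v)=T(u)$,
\[
\inv_\tau(v)\le\sum_i\omega_i|A_i\triangle B_i(v)|
\le\sum_i\omega_i|A_i\triangle B_i(u)|+\sum_i|r_i(u)-r_i(v)|\le\inv(u)+ks.\qedhere
\]
\end{proof}

Call a cube of scale $s$ \emph{hot} if all its members have $\inv(u)\ge s$. A vertex $v$ is \emph{ripe at scale $s$} if its cube of that scale is hot or $c(v)\ge s$. No vertex is ripe at the largest scale, because $\inv(v)$ and $c(v)$ are less than $kn\,\omega_{T(v)}$.

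A vertex that is ripe at some scale is \emph{mobile}. We let $s(v)$ be the largest such scale and $Q(v)$ its cube of that scale. The other vertices are \emph{pinned}. None of these notions depends on the seed.

The \emph{window} of a cube $Q$ is
\[
N(Q)=\{t\in\mathbb{R}:|p_i(t)-z_i|\le9ks\text{ for all }i\in T\}.
\]
It is an interval, since the clocks are monotone. Put $e(v)=10k\,s(v)$ for mobile $v$, and $e(v)=\inv(v)$ for pinned $v$.

\begin{lemma}\label{lem:scales}
The following hold.
\begin{enumerate}
\item[(i)] $\sum_{v\text{ mobile}}s(v)\le6C$ and $\sum_ve(v)\le64kC$.
\item[(ii)] If $v$ is mobile, then $\sigma(v)\in N(Q(v))$. Moreover $|p_i(t)-r_i(v)|\le e(v)$ for all $t\in N(Q(v))$ and $i\in T(v)$.
\item[(iii)] If $v$ is pinned, then $e(v)\le4k\,\omega_{T(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ripeness gives $s(v)\le\inv(v)+c(v)$, so (i) follows from (\ref{eq:inv}).

Suppose $v$ is not ripe at scale $s$. Then $c(v)<s$, and its cube contains some $u$ with $\inv(u)<s$. Lemma~\ref{lem:lip} gives $\inv(v)\le(k+3)s\le4ks$. Taking $s=\omega_{T(v)}$ proves (iii). Taking $s=2s(v)$ gives $\inv(v)\le8k\,s(v)$ for mobile $v$. Now (ii) follows from (\ref{eq:inv}) and $|r_i(v)-z_i|<s(v)$.
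\end{proof}

Fix a seed. A \emph{class} consists of all mobile vertices $v$ with the same cube $Q(v)$ and the same signature in it. A map $x:V\to\mathbb{R}$ defines a ranking when ties are broken by $\pi$, and we write $\cost(x)$ for its cost.

We construct maps $x^0=\sigma,x^1,\dots,x^H$. To obtain $x^h$ from $x=x^{h-1}$, consider each class in batch $h$. With $Q$ its cube, define
\[
\widehat G(t)=\sum_{i\in T}\frac{\omega_i|R_i(Q)|}{q^2}\sum_{j=1}^{q^2}\gamma_{ij}\,\one[x(a_{ij})\le t].
\]
This function depends only on the class. Move the whole class to a point of $N(Q)$ that minimizes $\widehat G$ over $N(Q)$, chosen by a fixed rule. The clocks and $\widehat G$ are right-continuous step functions, so the minimum is attained on an interval of positive length. We can therefore give each class a non-integer point that has not been used before.

Pinned vertices never move, and each mobile vertex moves once. By (\ref{eq:inv}) and Lemma~\ref{lem:scales}(ii), every position $t$ that a vertex $v$ ever occupies satisfies
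\begin{equation}\label{eq:pos}
|p_i(t)-r_i(v)|\le e(v)\qquad(i\in T(v)).
\end{equation}

\begin{lemma}\label{lem:hybrid}
For some seed, $\cost(x^H)\le\opt+\eta C$.
\end{lemma}

\begin{proof}
Choose $\beta$ uniformly from its family, and the $\theta_{hj}$ uniformly from $[0,1)$, all independently. Consider a mobile vertex $v$ in batch $h$. Write $x=x^{h-1}$, $Q=Q(v)$ and $s=s(v)$, and define
\[
G_v(t)=\sum_{i\in T(v)}\ \sum_{a\in V_i}g^i(v,a)\,\one[x(a)\le t].
\]
Moving $v$ alone to its new position would change the cost by $\Delta(v)=G_v(x^h(v))-G_v(\sigma(v))$.

Let $G'_v$ be the part of $G_v$ that comes from the terms with $a\in R_i(Q)$. Put
\[
\err(v)=\sup_t|\widehat G(t)-G'_v(t)|,\qquad
\far(v)=\sum_{i\in T(v)}\omega_i\,|\{a\in V_i\setminus R_i(Q):x(a)\in N(Q)\}|.
\]
Both positions of $v$ lie in the interval $N(Q)$, and the new one minimizes $\widehat G$ there. Hence $\Delta(v)\le2\err(v)+\far(v)$. The total change in cost is $\sum_v\Delta(v)$, plus a correction for pairs that move in the same stage. We bound the three contributions in turn.

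\smallskip
\emph{Sampling error.} Condition on $\beta$ and on the $\theta_{h'j}$ with $h'<h$. This fixes $x$. For each $i$, the vertices $a_{i1},\dots,a_{iq^2}$ are independent and uniform in $R_i(Q)$. Let $f(a)=g^i(v,a)/\omega_i\in[-1,1]$. By symmetrization, with independent random signs $\xi_j$,
\[
\E\sup_t\Bigl|\frac1{q^2}\sum_jf(a_{ij})\one[x(a_{ij})\le t]-\E_a\,f(a)\one[x(a)\le t]\Bigr|
\le\frac2{q^2}\,\E\sup_t\Bigl|\sum_j\xi_jf(a_{ij})\one[x(a_{ij})\le t]\Bigr|,
\]
where $a$ is uniform in $R_i(Q)$. Given the sample, sort it by $x$. The sums on the right are then partial sums of a martingale whose final variance is at most $q^2$. By Doob's $L^2$ inequality the right side is at most $4/q$.

Rounding $f(a_{ij})$ to $\gamma_{ij}$ adds at most $1/q$. Since $\omega_i|R_i(Q)|\le5ms$, we obtain $\E[\err(v)]\le25km\,s(v)/q$. By Lemma~\ref{lem:scales}(i),
\[
\E\sum_v2\err(v)\le300kmC/q\le\eta C/3 .
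\]

\emph{Vertices outside the sampled range.} Fix a vertex $a$, an index $i\in T(a)$, and one of the at most two positions $t$ that $a$ occupies. Suppose this triple is counted in $\far(v)$, and let $z$ be the corner of $Q(v)$. Then $|r_i(a)-z_i|>(9k+m)s(v)$ and $|p_i(t)-z_i|\le9k\,s(v)$. By (\ref{eq:pos}), $s(v)<e(a)/m$.

Put $y=10k\,e(a)/m$. Then $\omega_i\le s(v)\le y$, and Lemma~\ref{lem:scales}(ii) gives $|r_i(v)-p_i(t)|\le y$. The values $r_i(v)$ are distinct multiples of $\omega_i$, so there are at most $2y/\omega_i+1\le3y/\omega_i$ such vertices $v$. The triple therefore contributes at most $3y$ in all. Each $a$ has at most $2k$ triples, so
\[
\sum_v\far(v)\le\frac{60k^2}{m}\sum_ae(a)\le\frac{3840k^3C}{m}\le\eta C/3 .
\]

\emph{Pairs that move together.} Let $u,v\in V_i$ be mobile and in the same batch. Their correction under $w^i$ is the cost of the pair when both have moved, plus its cost when neither has, minus its two costs when just one has. This is at most $2\omega_i$. It is zero if the windows of $Q(u)$ and $Q(v)$ are disjoint, because the four orders then agree.

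If the windows meet and $s(u)\le s(v)$, then $|r_i(u)-r_i(v)|\le20k\,s(v)$ by Lemma~\ref{lem:scales}(ii). For given $v$ and $i$, this leaves at most $40k\,s(v)/\omega_i$ choices of $u\ne v$. A pair shares a batch with probability at most $1/H$. So the expected total correction is at most
\[
\frac{80k^2}{H}\sum_vs(v)\le\frac{480k^2C}{H}\le\eta C/3 .
\]
Adding the three bounds gives $\E[\cost(x^H)]\le\opt+\eta C$.
\end{proof}

\begin{lemma}\label{lem:fam2}
For every seed and every $t$, the set $\{v:x^H(v)\le t\}$ is in the family $\F$ built for that seed.
\end{lemma}

\begin{proof}
Use the center $p=(p_i(t))_i$. Label a close cube of the smallest scale \textsf{in} or \textsf{out} according to whether its single vertex has position at most $t$.

At a larger scale, the cube and the signature together determine whether a vertex is ripe there. If they say that it is not, use \textsf{defer}. Otherwise they specify a class, whose members share one position. Use \textsf{in} if that position is at most $t$, and \textsf{out} if it is not. If the class is empty the label is arbitrary.

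Suppose $v$ stops at a cube $Q$ of scale $s$. It was deferred at all larger scales, so either it is pinned or $s(v)\le s$. If $Q$ is close, then either $s$ is the smallest scale or $Q=Q(v)$. In both cases the label is correct.

Now suppose $Q$ is not close. We have $e(v)\le10ks$, using Lemma~\ref{lem:scales}(iii) when $v$ is pinned. If $Q$ is early because of coordinate $i$, then (\ref{eq:pos}) gives
\[
p_i(x^H(v))\le r_i(v)+10ks<z_i+11ks<p_i(t),
\]
so $x^H(v)<t$. If $Q$ is late because of coordinate $i$, then $p_i(x^H(v))\ge z_i-10ks>p_i(t)$, so $x^H(v)>t$. Thus $v$ is classified correctly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets of Lemma~\ref{lem:fam2} form a chain that generates the ranking defined by $x^H$. By Lemmas~\ref{lem:dp} and~\ref{lem:hybrid}, \textbf{Improve} returns a ranking of cost at most $\opt+\eta\,\cost(\pi)$.

Take $\eta=\eps/4$, start from any ranking, of cost $C_0$, and apply \textbf{Improve} repeatedly. After $j$ calls the cost is at most
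\[
\frac{\opt}{1-\eta}+\eta^jC_0\le(1+\eps/2)\opt+\eta^jC_0 .
\]
Stop once $\eta^jC_0<\eps/2$, which takes $O(\log(2+C_0))$ calls. Costs are integers. So the final cost is zero if $\opt=0$, and it is at most $(1+\eps)\opt$ otherwise.

It remains to bound the time of one call. There are $n^{O(Hq^2)}$ seeds and at most $(n+1)^k$ centers. Each type has at most $(22k+1)^k$ close cubes at each scale. The number of labels to be chosen is thus at most
\[
2^k\,\bigl(\lceil\log_2(kn)\rceil+1\bigr)\,(22k+1)^k\cdot2H(2q+1)^{kq^2}\le 2^{(k/\eps)^{O(1)}}\log n .
\]
Each label has three possible values, and the stated running time follows.
\end{proof}

\section{Complexity for unrestricted voters}
\label{sec:general}

We close with two standard reductions. They show that neither the bound on the number of lists nor the restriction to weak orders can simply be dropped from Theorem~\ref{thm:lists}.

\begin{theorem}
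Aggregation is as hard to approximate as feedback arc set in arbitrary digraphs in each of the following cases: (i) there is an unrestricted number of lists of length two; (ii) there are two voters, who may submit arbitrary partial orders.
\end{theorem}

\begin{proof}
For (i), make each arc a list. For (ii), add an item $a$ for each arc $(u,v)$. The first voter prefers $u$ to $a$, the second prefers $a$ to $v$, and there are no other preferences. Neither relation contains a chain of three items, so both are partial orders. Given a ranking of the original vertices, the best position for $a$ costs $0$ if $u$ precedes $v$ and $1$ otherwise.
\end{proof}

General feedback arc set has no constant-factor approximation under the Unique Games Conjecture \cite{GMR}. A recent preprint \cite{OA} proves the corresponding NP-hardness for directed feedback vertex set, which has the same approximability \cite{ENSS}.

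We do not know whether the exponents in our schemes can be made independent of $k$ and $\eps$. The case of independence number two also remains open.

\end{document}
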